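\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\al}{\mathfrak a}
\newcommand{\cl}{\mathfrak c}
\newcommand{\dl}{\mathfrak d}
\newcommand{\nl}{\mathfrak n}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\vol}{vol}
\newcommand{\divv}{\operatorname{div}}

\begin{document}

\title[Filling on the Distance Spheres of Symmetric Spaces]
{Filling on the Distance Spheres\\ of Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindawi proved that the filling invariant $\divv_k$ of a nonpositively curved symmetric space of rank $l$ is $O(r^{k+1})$ for $k\ge l$, using fillings that go deep into the ball of radius $r$. We prove polynomial growth for every $k\ne l-1$, even for fillings that do not enter the ball. For $k\le l-2$ the order is exactly $r^{k+1}$, which settles the question of Brady and Farb of which symmetric spaces these invariants distinguish. For $k\ge l$ a depth of order $\log r$ gives the optimal order $r^k$, while at depth $o(\log r)$ even Hindawi's bound can fail.
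\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Brady and Farb~\cite{BF} extended the divergence of geodesics to a sequence of quasi-isometry invariants $\divv_k$, $0\le k\le n-2$, of a cocompact Hadamard manifold of dimension $n$. One takes a $k$-sphere of volume at most $Ar^k$ on the distance sphere $S_r$, and fills it by a $(k+1)$-ball that avoids the open ball of radius $\rho r$. The volume needed in the worst case is written $\delta^k_{\rho,A}(r)$, and $\divv_k$ records the growth of these functions. The problem becomes harder as $\rho$ increases. For $\rho=1$ it is the isoperimetric problem on $S_r$ itself.

Brady and Farb asked whether the invariants detect the rank of a symmetric space, and which symmetric spaces they tell apart. In a space of noncompact type and rank $l$, Leuzinger~\cite{L00} showed that $\divv_{l-1}$ is exponential. Hindawi answered the first question with his main theorem \cite[Theorem~1.1]{H}: if $k\ge l$ and $\rho$ is small enough, then $\delta^k_{\rho,A}(r)=O(r^{k+1})$. He obtained the same bound for $k=1$ and $l\ge3$.

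Later work has mostly concerned fillings by chains. For these, Wenger~\cite{W} extended Hindawi's theorem to proper cocompact Hadamard spaces. He also showed that a linear isoperimetric inequality improves the bound to $O(r^k)$. For $k$ at least the rank, such an inequality holds in symmetric spaces (see~\cite{L14}), and it has recently been proved in much greater generality~\cite{P,Lin}. These bounds do not cover $\rho=1$. For $2\le k\le l-2$ we know of results only for particular symmetric spaces, such as those used in~\cite{BD}.

Our main result treats every $k\ne l-1$ and every $\rho$, with the original definition by spheres and balls. We write $\asymp$ for equality up to bounded factors as $r\to\infty$.

\begin{thm}\label{T:main}
Let $X$ be a symmetric space of nonpositive curvature, of dimension $n$ and rank $l$. Let $1\le k\le n-2$ and $A>0$.
\begin{enumerate}[\upshape i.]
\item If $k\le l-2$, then $\delta^k_{\rho,A}(r)\asymp r^{k+1}$ for every $0<\rho\le1$.
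\item If $k\ge l$, then $\delta^k_{\rho,A}(r)\asymp r^{k}$ for every $0<\rho<1$, and $\delta^k_{1,A}(r)=O(r^d)$ with an exponent $d$ that depends only on $k$.
\end{enumerate}
\end{thm}

Together with Leuzinger's theorem, this answers the second question of Brady and Farb.

\begin{cor}\label{C:rank}
Two nonflat symmetric spaces of nonpositive curvature have equivalent invariants $\divv_k$, for all $k$ for which both are defined, if and only if they have the same rank.
\end{cor}

The upper bound below the rank comes from an inequality that needs no restriction on the volume. It says that the spheres $S_r$, rescaled by $1/r$, satisfy a linear isoperimetric inequality with a uniform constant.

\begin{thm}\label{T:below}
There are $C,r_0>0$, depending only on $X$, such that for $0\le k\le l-2$ and $r\ge r_0$ every Lipschitz map $f\colon S^k\to S_r$ has a filling in $S_r$ of volume at most $Cr\vol_k(f)$.
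\end{thm}

The closest earlier results concern horospheres. After work of Dru\c tu~\cite{D} and Young~\cite{Y14}, Leuzinger and Young~\cite{LY17} proved that a horosphere is Lipschitz $(l-2)$-connected if its center lies in no proper join factor of the Tits boundary; see also Link~\cite{Link}. We use their method of mapping a skeleton to the Tits boundary, coning there from an opposite chamber, and returning along rays. We also use random maps to control volume. That idea goes back to Federer and Fleming, and is applied to arithmetic groups by Leuzinger and Young~\cite{LY21} and by K\"ohl~\cite{K}.

A distance sphere in a product is tangent to horospheres of the excluded kind, and these can be badly distorted. In $\CC H^2\times\R^2$, for example, some have cubic Dehn function. We overcome this by working at a different scale in each factor.

From the rank on we prove the following. The number $\beta$ is defined in~\eqref{E:beta}. It depends only on the root system and satisfies $1\le\beta\le4l^{3/2}$.

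\begin{thm}\label{T:above}
There are $C,r_0>0$, depending only on $X$, with the following property. Let $l\le k\le n-2$ and $r\ge r_0$, and let $f\colon S^k\to S_r$ be a Lipschitz map of volume $v\le\exp(r^{1/3})$. Then
\begin{enumerate}[\upshape i.]
\item $f$ has a filling of volume at most $Cv$ that avoids the open ball of radius $r-C\log(2+v)$;
\item $f$ has a filling in $S_r$ of volume at most $C\bigl(v+v^{\beta(k+1)/(k-l+1)}\bigr)$.
\end{enumerate}
\end{thm}

For chains, the analogue of part~i can be read off from Wenger's growth estimate for almost minimal fillings \cite[Lemma~3.1]{W}. Our proof refines Hindawi's idea of contracting toward the center. His radial projection is replaced by a map that contracts all angular directions at one rate, even near the walls.

It is natural to ask whether Hindawi's exponent $k+1$ survives at $\rho=1$ for $k\ge l$, as it does for $k\le l-2$. For every pair $k\ge l$ there is a space in which it does not.

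\begin{thm}\label{T:example}
Let $k\ge l\ge1$ and $j=k-l+1$, and let $X=\CC H^{j+1}\times(\CC H^1)^{l-1}$, where each factor has holomorphic sectional curvature $-4$. For every $A>0$ there is $c>0$ such that, for all large $r$, some Lipschitz map $f\colon S^k\to S_r$ of volume at most $Ar^k$ has the following property. If $0\le D\le\frac12\sqrt r$, then every filling of $f$ that avoids the open ball of radius $r-D$ has volume at least
\[
c\,e^{-2(k+1)D}\,r^{k+2k/j}.
\]
\end{thm}

In this space of rank $l$ we thus have $\delta^k_{1,A}(r)\ge cr^{k+2}$, and $\delta^k_{1,A}(r)\ge cr^{3k}$ if $k=l$. The logarithmic depth in Theorem~\ref{T:above} is therefore of the optimal order, even if one asks only for volume $O(r^{k+1})$. We do not determine the exact degree of $\delta^k_{1,A}$ for $k\ge l$. It depends on the space, since Theorem~\ref{T:above} gives $O(r^{k+1})$ in real hyperbolic space.

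Section~\ref{S:def} contains the definitions and some estimates in polar coordinates. In section~\ref{S:irr} we push a skeleton outward in a single factor, and in section~\ref{S:deform} we combine the factors. Theorems~\ref{T:below} and~\ref{T:above}, and with them the two parts of Theorem~\ref{T:main}, are proved in sections~\ref{S:below} and~\ref{S:above}. The example is in section~\ref{S:example}. Appendix~\ref{S:app} gives a short proof of Leuzinger's theorem with an explicit rate, and deduces Corollary~\ref{C:rank}.

\section{Definitions and Background}\label{S:def}

Fix $x_0\in X$ and put $|x|=d(x_0,x)$. The sphere, closed ball and open ball of radius $r$ about $x_0$ are $S_r$, $B_r$ and $B_r^\circ$. Unless we say otherwise, $C$ is a constant that depends only on $X$ and may change from line to line, and $r$ is large. We write $t_+=\max\{t,0\}$.

If $F$ is a Lipschitz map on a compact Riemannian $d$-manifold, then $JF$ is its Jacobian and $\vol_d(F)=\int JF$. A map on $S^0$ has volume $2$. A \emph{filling} of $f\colon S^k\to X$ is a Lipschitz extension $\hat f\colon B^{k+1}\to X$. A Lipschitz null-homotopy gives a filling of the same volume.

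\begin{defn}
For $A>0$ and $0<\rho\le1$ let
\[
\delta^k_{\rho,A}(r)=\sup_f\,\inf_{\hat f}\,\vol_{k+1}(\hat f).
\]
Here $f\colon S^k\to S_r$ ranges over the Lipschitz maps with $\vol_k(f)\le Ar^k$, and $\hat f$ over the fillings of $f$ in $X\setminus B^\circ_{\rho r}$.
\end{defn}

Write $\delta\preceq_k\delta'$ if there are $a,b,c>0$ with $\delta(r)\le a\delta'(br)+cr^{k+1}$ for large $r$. The invariant $\divv_k(X)$ is the family of the $\delta^k_{\rho,A}$, for small $\rho$ and large $A$, up to the resulting equivalence; see~\cite{BF,H}. We need only that any two functions that are $O(r^{k+1})$ are equivalent, as are any two functions of exponential growth.

For the following facts on symmetric spaces and their Tits boundaries see~\cite{BH,E,Hel}. Write $X=X_1\times\dots\times X_p$, where each $X_a$ is a line or is irreducible of noncompact type. Let $l_a$ be the rank of $X_a$. Let $x_a$ be the component of $x$ in $X_a$, and $|x_a|$ its distance from the base point of $X_a$.

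A nonflat factor has the form $G/K$, with $G$ the identity component of its isometry group and $K$ the stabilizer of the base point. Fix the tangent space $\al$ of a maximal flat through the base point, and a closed Weyl chamber $\al^+\subset\al$. The basis $\omega_i$ dual to the simple roots $\alpha_i$ generates $\al^+$. By irreducibility, all the products $\langle\omega_i,\omega_{i'}\rangle$ are positive. For a line we put $\al=\R$, $\al^+=[0,\infty)$ and $K=\{\pm1\}$, and there are no roots. For $X$ itself, $K$, $\al$ and $\al^+$ denote the products over all factors.

Let $\exp$ be the Riemannian exponential map at $x_0$. Every point is of the form $x=g\exp H$, with $g\in K$ and a unique $H=\mu(x)\in\al^+$. The map $\mu$ is $1$-Lipschitz, and $|\mu(x)|=|x|$. An element of $K$ that fixes $H$ fixes pointwise the smallest face of $\al^+$ containing $H$. The Lie algebra of $K$ splits as $\mathfrak m\oplus\bigoplus_{\alpha>0}\mathfrak k_\alpha$. For suitable fixed norms on the summands, the Killing field of an element $Z$ has squared length
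\begin{equation}\label{E:polar}
\sum_{\alpha>0}\sinh^2(\alpha(H))\,|Z_\alpha|^2
\end{equation}
at $\exp H$.

\begin{lem}\label{L:equiv}
Let $\pi$ be a map from a relatively open subset of $\al^+$ to $\al^+$ that sends each closed face into itself. Then $\hat\pi(g\exp H)=g\exp\pi(H)$ is well defined. Suppose that $\pi$ is $L$-Lipschitz near $H=\mu(x)$, and that $\sinh\alpha(\pi(H))\le q\sinh\alpha(H)$ for all positive roots. Then, as $x'\to x$,
\[
d(\hat\pi(x),\hat\pi(x'))\le L|\mu(x)-\mu(x')|+(2q+o(1))\,d(x,x').
\]
\end{lem}

\begin{proof}
The stabilizer of $H$ fixes $\pi(H)$, so $\hat\pi$ is well defined. Write $x'=g'\exp H'$ and put $x''=g'\exp H$. Then $d(x',x'')=|H-H'|\le d(x,x')$ and $d(\hat\pi(x'),\hat\pi(x''))\le L|H-H'|$. The points $x$ and $x''$ lie on the compact submanifold $Kx$, so they are joined in it by a path of length at most $(2+o(1))d(x,x')$. By~\eqref{E:polar}, $\hat\pi$ multiplies the length of this path by at most $q$.
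\end{proof}

Recall that a map on a geodesic space is $L$-Lipschitz if its pointwise Lipschitz constant is everywhere at most $L$. Jacobians will be estimated as follows.

\begin{lem}\label{L:jac}
Let $P$ and $Q$ be linear maps from $\R^d$ to Euclidean spaces, and let $0<b\le a$. Suppose that $|Pw|\le a|Qw|$ for all $w$, and that $|Pw|\le b|Qw|$ on a subspace of codimension at most $q$. Then $JP\le(a/b)^q\,b^d\,JQ$.
\end{lem}

\begin{proof}
If $Q$ has a nontrivial kernel, so does $P$. Otherwise take a basis adapted to the subspace whose image under $Q$ is orthonormal, and apply Hadamard's inequality.
\end{proof}

Let $\lambda_a$ be the largest norm of a root of $X_a$, with $\lambda_a=1$ for a line. We define a second metric $d'$ on $X$ and a number $\beta\ge0$ by
\begin{equation}\label{E:beta}
d'(x,y)^2=\sum_a\lambda_a^2\,d(x_a,y_a)^2,\qquad
\beta^2=\sum_{X_a\text{ nonflat}}\lambda_a^2\,|\omega^a|^2,
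\end{equation}
where $\omega^a$ is the sum of the $\omega_i$ that belong to $X_a$.

Simple roots of $X_a$ take the value $1$ on $\omega^a$, so $\beta\ge1$ if $X$ is not flat. The average of $\alpha(\omega^a)^2$ over the Weyl orbit of a longest root of $X_a$ is $\lambda_a^2|\omega^a|^2/l_a$. For a positive root, $\alpha(\omega^a)$ is the height of $\alpha$, which is at most $4l_a$ by the classification of root systems. Hence $\beta\le4l^{3/2}$.

\begin{lem}\label{L:proj}
For large $r$ there is a locally Lipschitz retraction $\Pi\colon X\setminus\{x_0\}\to S_r$ with the following property. If $d'(x,X\setminus B_r^\circ)\le D\le\sqrt r$, then the pointwise Lipschitz constant of $\Pi$ at $x$ is at most $Ce^D$.
\end{lem}

\begin{proof}
Outside $B_r$ use the nearest point projection, which is $1$-Lipschitz. On $B_r\setminus\{x_0\}$ use $\hat\pi$, where $\pi(H)_a=e^{s/\lambda_a^2}H_a$ and $s=s(H)\ge0$ is determined by $|\pi(H)|=r$.

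Let $x\in B_r$ be as in the statement. Put $H=\mu(x)$ and $R^2=\sum_a|x_a|^2/\lambda_a^2$, so that $R\asymp r$. By $e^t\ge1+t$, the triangle inequality in each factor, and Cauchy--Schwarz,
\[
2sR^2\le r^2-|x|^2\le2RD+CD^2 .
\]
Thus $sR\le D+C$ and $s\le C/\sqrt r$. Implicit differentiation gives $|\nabla s|\le C/r$, so $\pi$ is $C$-Lipschitz near $H$. For a positive root $\alpha$ of $X_a$,
\[
(e^{s/\lambda_a^2}-1)\,\alpha(H)\le s|x_a|/\lambda_a+Cs^2r\le D+C .
\]
Since $\sinh(ct)\le ce^{(c-1)t}\sinh t$ for $c\ge1$ and $t\ge0$, Lemma~\ref{L:equiv} applies with $q=Ce^D$.
\end{proof}

\section{Irreducible Symmetric Spaces}\label{S:irr}

In this section $Y$ is one of the factors of $X$, with base point $y_0$ and rank $m$. We approximate $Y$ at all scales by a simplicial complex, and move the $(m-1)$-skeleton of this complex away from $y_0$.

Give $\partial Y$ the angle metric. If $m=1$ it is discrete, and we call its points chambers. If $m\ge2$ it is a ${\rm CAT}(1)$ spherical building of dimension $m-1$. Every $\xi\in\partial Y$ has a \emph{type}, which is a unit vector of $\al^+$, and the type map is $1$-Lipschitz. Let $e_1,\dots,e_m$ be the unit vectors on the edges of $\al^+$. There is $c_0>0$ such that $\langle e,e'\rangle\ge c_0$ for all unit vectors $e,e'\in\al^+$.

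For a point $t\xi$ of the Euclidean cone over $\partial Y$, let $\gamma(y,t\xi)$ be the point at distance $t$ from $y$ on the ray from $y$ to $\xi$. By nonpositive curvature, $\gamma$ is $1$-Lipschitz in each of its two arguments.

Each chamber $\cl\subset\partial Y$ has an Iwasawa projection $b_\cl\colon Y\to\al$. To define it, let $\cl_0$ be the chamber determined by $\al^+$, and let $N_0$ be the unipotent radical of its stabilizer. If $\cl=g\cl_0$ with $g\in K$, then $b_\cl(gh\exp H)=H$ for $h\in N_0$ and $H\in\al$. On a line the two projections are $\pm y$. The map $b_\cl$ is $1$-Lipschitz and vanishes at $y_0$. If $\xi\in\cl$ has type $e$, then $b_\cl(\gamma(y,t\xi))=b_\cl(y)+te$.

We measure the failure of $\cl$ to point outward at $y$ by
\[
E(y,\cl)=\max_i\,\langle\mu(y)-b_\cl(y),e_i\rangle_+ .
\]

\begin{lem}\label{L:defect}
The function $E(\cdot,\cl)$ is $2$-Lipschitz, and for each $y$ there is a chamber with $E(y,\cl)=0$. For every chamber $\cl$, every $\xi\in\cl$ and every $t\ge0$,
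\[
|\gamma(y,t\xi)|\ge|y|+c_0t-\sqrt m\,E(y,\cl).
\]
\end{lem}

\begin{proof}
Both $\mu$ and $b_\cl$ are $1$-Lipschitz. If $y=g\exp\mu(y)$, then $E(y,g\cl_0)=0$. For the inequality write $\mu(y)=|y|e$, where $e=\sum a_ie_i$ is a unit vector and $a_i\ge0$. Then $\sum a_i^2\le1$, so $\sum a_i\le\sqrt m$. Hence
\begin{align*}
|\gamma(y,t\xi)|&\ge\langle b_\cl(\gamma(y,t\xi)),e\rangle\ge\langle b_\cl(y),e\rangle+c_0t\\
&\ge|y|-\sqrt m\,E(y,\cl)+c_0t.\qedhere
\end{align*}
\end{proof}

The next lemma takes the place of the construction of opposite flats in~\cite{LY17}.

\begin{lem}\label{L:generic}
Let $m\ge2$. For every $q$ there is $C_q$ with the following property. Given $y\in Y$ and chambers $\cl_1,\dots,\cl_q$, there is a chamber $\dl$ opposite to all of them such that
\[
E(y,\cl')\le E(y,\cl_s)+C_q
\]
for every $s$ and every chamber $\cl'$ of the apartment containing $\cl_s$ and $\dl$.
\end{lem}

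\begin{proof}
Let $\nu$ be the probability measure on the set of chambers that is invariant under the stabilizer of $y$. It is enough to treat one chamber $\cl$, and to show that for each $\epsilon>0$ the conclusion holds, with a constant $C(\epsilon)$, for all $\dl$ outside a set of measure $\epsilon$.

Fix $i$. For a vertex $\xi$ of type $e_i$, let $\nl_\xi$ be the Lie algebra of the unipotent radical of its stabilizer. Its top exterior power is a line $\R v_\xi$ in the exterior algebra of the Lie algebra of $G$. The Cartan involution at $z\in Y$ defines a Euclidean norm $\|\cdot\|_z$ on this exterior algebra, and $\|gv\|_{gz}=\|v\|_z$. We normalize so that $\|v_\xi\|_y=1$.

If $\xi\in\cl_0$, then $N_0$ fixes $v_\xi$, and $\al$ acts on $v_\xi$ by the sum of the roots in $\nl_\xi$, counted with multiplicity. This sum is positive on $e_i$ and invariant under the reflections that fix $e_i$. So it equals $c_i\langle\cdot,e_i\rangle$ for some $c_i>0$. By $K$-equivariance we obtain
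\begin{equation}\label{E:norm}
\log\|v_\xi\|_{y_0}=c_i\langle b_{\cl'}(y),e_i\rangle
\end{equation}
for every vertex $\xi$ of type $e_i$ and every chamber $\cl'$ containing it.

Let $N$ be the unipotent radical of the stabilizer of $\cl$. Let $\mathscr A$ be the apartment that contains $\cl$ and bounds a flat through $y$, and let $\cl^-\subset\mathscr A$ be opposite to $\cl$. The chambers opposite to $\cl$ are the $h\cl^-$ with $h\in N$, and the corresponding apartments are the $h\mathscr A$. These chambers have full measure, and we regard $\nu$ as an absolutely continuous measure on $N$.

Let $\xi$ be the vertex of $\cl$ of type $e_i$, and let $\xi'$ be any vertex of $\mathscr A$ of that type. We claim that $v_\xi$ lies in the span $V'$ of $Nv_{\xi'}$. Let $V\supset V'$ be the span of $Gv_\xi$. Let $\bar\nl$ be the image of the Lie algebra of $N$ under the Cartan involution at $y$. The stabilizer of $\cl$ preserves $\R v_\xi$, so $V=\R v_\xi+\bar\nl V$. An $N$-fixed vector of $V$ is orthogonal to $\bar\nl V$ with respect to $\|\cdot\|_y$. Hence the $N$-fixed vectors of $V$ form the line $\R v_\xi$. By Engel's theorem $V'$ contains a nonzero $N$-fixed vector, which proves the claim.

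Let $\ell$ be a functional of norm one on $(V',\|\cdot\|_y)$. The analytic function $h\mapsto\ell(hv_{\xi'})$ is not identically zero, so $|\ell(v_{h\xi'})|>0$ for almost every $h$. Moreover $|\ell(v_{h\xi'})|$ is $1$-Lipschitz in $\ell$. By compactness, for each $\epsilon'>0$ there is $\eta>0$ such that
\[
\nu\{h: |\ell(v_{h\xi'})|<\eta\}<\epsilon'\qquad\text{for all such }\ell .
\]
This statement does not involve $y_0$, and $G$ is transitive on the pairs $(y,\cl)$. So $\eta$ can be chosen independently of $y$ and $\cl$.

Now consider $\ell_0=\langle\cdot,v_\xi\rangle_{y_0}/\|v_\xi\|_{y_0}$. By the claim, its norm on $(V',\|\cdot\|_y)$ is at least $\|v_\xi\|_{y_0}$. Outside a set of measure $\epsilon'$ we therefore have
\[
\|v_{h\xi'}\|_{y_0}\ge|\ell_0(v_{h\xi'})|\ge\eta\,\|v_\xi\|_{y_0}.
\]
Apply this to the finitely many pairs $(i,\xi')$, with $\epsilon'$ small. By~\eqref{E:norm}, for $h$ outside a set of measure $\epsilon$ we get
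\[
\langle b_{\cl'}(y),e_i\rangle\ge\langle b_\cl(y),e_i\rangle-C(\epsilon)
\]
for all $i$ and all chambers $\cl'\subset h\mathscr A$, as required.
\end{proof}

Lang and Schlichenmaier~\cite{LS} proved that homogeneous Hadamard manifolds have finite Nagata dimension. For $Y$ this means that for every $s>0$ there is a cover by sets of diameter at most $Cs$, such that every set of diameter at most $s$ meets at most $C$ members of the cover.

For each integer $h\ge0$ take such a cover with $s=2^{h+2}$. Let $I$ be the set of pairs $i=(h,U)$, where $U$ is a nonempty member of the $h$-th cover. Put $u_i=2^h$ and choose $y_i\in U$. Fix a Lipschitz function $\chi\colon\R\to[0,1]$ that equals $1$ on $[1,2]$ and vanishes outside $(1/2,4)$. On $Y\times[1,\infty)$ define
\[
\tau_i(y,u)=\min\bigl\{(1-d(y,U)/u_i)_+,\ \chi(u/u_i)\bigr\}.
\]
This family is locally finite, $\max_i\tau_i=1$, and at most $C$ of the functions are positive at any point. The function $\tau_i$ is $C/u_i$-Lipschitz. Where it is positive, $u_i/2<u<4u_i$ and $d(y,y_i)\le Cu_i$.

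We say that $(y,u)$ \emph{carries} a nonempty set $\sigma\subset I$ if $\tau_i(y,u)>0$ for all $i\in\sigma$. The sets carried by some point are the simplices of a finite-dimensional complex $\Sigma$, and we give each simplex its standard Euclidean metric. If $(y,u)$ and $(y',u')$ carry the same simplex, then $u'\le8u$ and $d(y,y')\le Cu$.

In the following proposition it is essential that $C_1$ does not depend on $M$.

\begin{prop}\label{P:push}
There is $C_1>0$ such that for every $M\ge1$ there are a constant $C_M$ and a map $\phi\colon\Sigma\to Y$ with the following properties. If $(y,u)$ carries $\sigma$ and $z\in\sigma$, then
\begin{enumerate}[\upshape i.]
\item $\phi|_\sigma$ is $C_Mu$-Lipschitz and $d(\phi(z),y)\le C_Mu$;
\item $|\phi(z)|\ge|y|-C_1u$;
\item $|\phi(z)|\ge|y|+Mu$ if $\dim\sigma\le m-1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct a map $\xi$ from the $(m-1)$-skeleton to $\partial Y$. On each simplex $\sigma$ it will be $C$-Lipschitz, with image in a union of at most $C$ chambers $\cl$, each satisfying
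\begin{equation}\label{E:good}
E(y,\cl)\le Cu\qquad\text{whenever $(y,u)$ carries }\sigma .
\end{equation}
Since $E$ is $2$-Lipschitz, it suffices to check~\eqref{E:good} at one point carrying $\sigma$. The constants increase at each of the finitely many steps of the construction.

Send the vertex $i$ to a point of a chamber with $E(y_i,\cl)=0$. Now let $1\le\dim\sigma\le m-1$, and suppose that $\xi$ is defined on $\partial\sigma$. Choose $(y,u)$ carrying $\sigma$. Apply Lemma~\ref{L:generic} to $y$ and the chambers attached to the facets of $\sigma$. We obtain a chamber $\dl$ and boundedly many apartments that contain $\dl$ and cover $\xi(\partial\sigma)$. As $u\ge1$, all their chambers satisfy~\eqref{E:good}.

The types of the points of $\xi(\partial\sigma)$ form a $C$-Lipschitz image of $\partial\sigma$, and $\dim\partial\sigma\le m-2$. The set of all types has dimension $m-1$. Hence some type $e$ is at distance at least $\eta$ from this image, where $\eta>0$ depends only on $Y$. Let $\zeta\in\dl$ be the point whose antipodes have type $e$. Looking in each of our apartments, we see that $\xi(\partial\sigma)$ is within distance $\pi-\eta$ of $\zeta$. Extend $\xi$ over $\sigma$ by coning from $\zeta$ along geodesics. The extension is $C$-Lipschitz by ${\rm CAT}(1)$ comparison. It stays in our apartments, because they are convex. This completes the construction of $\xi$.

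Regard $\xi$ as a map to the Euclidean cone over $\partial Y$. Extend it to a map $V$ on $\Sigma$ by coning to the apex over the simplices of dimension $m,m+1,\dots$ in turn. Then $V$ is $C$-Lipschitz on each simplex $\sigma$. For $z\in\sigma$ we have $V(z)=t\xi'$, where $0\le t\le1$ and $\xi'$ lies in a chamber satisfying~\eqref{E:good}. On the $(m-1)$-skeleton, $t=1$.

Let $\psi\colon\Sigma\to Y$ extend $i\mapsto y_i$ by successive geodesic coning, each simplex being coned to the image of one of its vertices. If $(y,u)$ carries $\sigma$, then $\psi|_\sigma$ is $Cu$-Lipschitz and stays within $Cu$ of $y$. Let $\bar u\colon\Sigma\to\R$ be the affine extension of $i\mapsto u_i$, and put
\[
\phi(z)=\gamma\bigl(\psi(z),\,M'\bar u(z)V(z)\bigr).
\]
Property~i holds with a constant depending on $M'$. We have $\bar u\ge u/4$ on $\sigma$, and $\gamma$ is $1$-Lipschitz in its first argument. So Lemma~\ref{L:defect} gives
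\[
|\phi(z)|\ge|y|+\tfrac14c_0M'tu-C_1u,
\]
with $C_1$ independent of $M'$. Take $M'=4(M+C_1)/c_0$.
\end{proof}

\section{The Deformation Lemma}\label{S:deform}

Consider the product of the complexes just constructed. A cell of dimension less than $l$ has dimension less than $l_a$ in some factor $X_a$, and is pushed outward in that factor. We choose the scales so that this gain outweighs the losses in all the other factors. Let $Z=X\times[-1,\infty)$, with the product metric.

\begin{lem}[Deformation Lemma]\label{L:deform}
There are $C,v_0>0$, depending only on $X$, with the following property. Let $W$ be a compact Riemannian manifold of dimension $d\le n$, possibly with boundary, and let $F\colon W\to Z$ be Lipschitz. Then there is a Lipschitz map $\Phi\colon Z\to X$ such that:
\begin{enumerate}[\upshape i.]
\item $\Phi(x,-1)=x$, and $d(\Phi(x,s),x)\le C$ for $s\le0$.
\item $\vol_d(\Phi\circ F)\le C\vol_d(F)$.
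\item If $d\le l-1$, then $|\Phi(x,s)|\ge\sqrt{|x|^2+s^2}-C$ on $F(W)$.
\item If $W=S^k\times[-1,0]$ with $k\ge1$, and $F(z,s)=(f(z),s)$ with $\vol_k(f)\le v_0$, then $\Phi(f(S^k)\times\{0\})$ has $k$-dimensional Hausdorff measure zero.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $C_1$ so that Proposition~\ref{P:push} holds in every factor, and put $M=1+pC_1$. Let $I_a$, $\Sigma_a$ and $\phi_a$ be the resulting objects for $X_a$. For $\bx=(x,s)\in Z$ put
\[
L_a=\sqrt{|x_a|^2+s_+^2}-|x_a|,\qquad U_a=1+L_a .
\]
These are $C$-Lipschitz functions on $Z$. For $i\in I_a$ we write $\tau_i(\bx)$ for $\tau_i(x_a,U_a)$.

\emph{Step 1. A random map.}
Let $0<\epsilon\le1/4$. For all indices $i$ of all factors choose independent numbers $\theta_i$, uniformly distributed in $[0,1/4]$. For $i\in I_a$ put
\[
w_i=\Bigl(\tau_i+\theta_i+\epsilon-\max_{i'\in I_a}(\tau_{i'}+\theta_{i'})\Bigr)_+ .
\]
Call $i$ \emph{active} at $\bx$ if $w_i(\bx)>0$. In that case $\tau_i(\bx)>1/2$. Since $\sum_{i\in I_a}w_i\ge\epsilon$, we can normalize the $w_i$ to be the barycentric coordinates of a map $\Lambda_a\colon Z\to\Sigma_a$.

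Near $\bx$, the map $\Lambda_a$ takes values in a simplex carried by $(x_a,U_a)$ and is $C/(\epsilon U_a)$-Lipschitz. By Proposition~\ref{P:push}, the map
\[
\Phi_0=(\phi_1\circ\Lambda_1,\dots,\phi_p\circ\Lambda_p)\colon Z\to X
\]
is $C/\epsilon$-Lipschitz, and $d(\Phi_0(x,s),x)\le C$ for $s\le0$. Let $\Phi(x,s)$ be the point at the fraction $\min\{1,1+s\}$ of the geodesic from $x$ to $\Phi_0(x,s)$. Then i holds. By convexity of the metric,
\begin{equation}\label{E:Phi}
d(\Phi(\bx),\Phi(\bx'))\le C\,d(\bx,\bx')+d(\Phi_0(\bx),\Phi_0(\bx')).
\end{equation}

\emph{Step 2. The volume.}
Let $q_\epsilon(\bx)$ be the total number of active indices minus $p$. It is the dimension of the open cell of $\prod_a\Sigma_a$ that contains $\Lambda(\bx)=(\Lambda_a(\bx))_a$.

Fix $\bx$. There are boundedly many possibilities for the set of active indices. Given one of them, condition on $\theta_i$ for one of its members in each factor. For each other member $i'$, the number $\theta_{i'}$ must then lie in an interval of length $2\epsilon$. Hence $q_\epsilon(\bx)=q$ with probability at most $C\epsilon^q$, and
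\begin{equation}\label{E:expect}
\mathbb E\,\epsilon^{-q_\epsilon(\bx)}\le C .
\end{equation}

Only finitely many indices matter on the compact set $F(W)$, so we may regard $\Lambda\circ F$ as a Lipschitz map to a Euclidean space. On the set where $q_\epsilon\circ F=q$, it takes values in finitely many affine subspaces of dimension $q$. Its derivative therefore has rank at most $q$ almost everywhere on that set. By~\eqref{E:Phi}, we have $|D(\Phi\circ F)w|\le C|DF\,w|$ for $w$ in the kernel of this derivative. For arbitrary $w$ the same holds with $C/\epsilon$ in place of $C$. Lemma~\ref{L:jac} gives
\[
\vol_d(\Phi\circ F)\le C\int_W\epsilon^{-q_\epsilon\circ F}\,JF .
\]
By~\eqref{E:expect} and Markov's inequality, ii holds with probability at least $3/4$, with a constant independent of $\epsilon$.

\emph{Step 3. The dimension of the cells that are met.}
Define $q_0(\bx)$ in the same way as $q_\epsilon(\bx)$, but count only the indices at which $\tau_i(\bx)+\theta_i$ attains the maximum for their factor. Suppose that $q_0(\bx)\ge q$. Choose one maximizing index in each factor, and $q$ further maximizing indices $i'$. Pair each $i'$ with the index $i$ chosen in its factor. Then
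\begin{equation}\label{E:tie}
(\theta_{i'}-\theta_i)_{i'}=(\tau_i(\bx)-\tau_{i'}(\bx))_{i'}\quad\text{in }\R^q .
\end{equation}
For a fixed choice of indices, the left side has density at most $4^q$, and the right side is a $C$-Lipschitz function of $\bx$.

Take $q=d+1$. The right side of~\eqref{E:tie} maps $F(W)$ to a null set. So almost surely $q_0\le d$ on $F(W)$.

In the situation of iv, take also $q=k$. For each choice of indices, apply the area formula on the part of $S^k$ where the corresponding functions $\tau_i(f(z),0)$ are all positive. These parts have bounded overlap. It follows that the probability that $q_0\ge k$ somewhere on $f(S^k)\times\{0\}$ is at most $C\vol_k(f)$. We choose $v_0$ so that this is at most $1/2$.

Now fix $\theta$. An upper bound for $q_0$ on a compact set also holds there for $q_\epsilon$, once $\epsilon$ is small. Indeed, if $\epsilon_h\to0$ and $\bx_h\to\bx$, an index that is active for all the pairs $(\epsilon_h,\bx_h)$ is maximizing at $\bx$. So the lower limit, as $\epsilon\to0$, of the probability that $q_\epsilon$ obeys the bounds just found for $q_0$ is at least $1/2$.

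By Step~2 we can therefore fix $\epsilon$ and $\theta$ so that ii holds, $q_\epsilon\le d$ on $F(W)$, and, in the situation of iv, $q_\epsilon\le k-1$ on $f(S^k)\times\{0\}$. In that situation $\Phi(f(S^k)\times\{0\})$ lies in a Lipschitz image of a finite polyhedron of dimension $k-1$. This proves iv.

\emph{Step 4. The distance from $x_0$.}
Let $d\le l-1$ and $\bx=(x,s)\in F(W)$. If $s\le0$, then iii follows from i. Let $s>0$. Since $q_\epsilon(\bx)<\sum_al_a$, there is a factor $X_b$ for which $\Lambda_b(\bx)$ lies in the $(l_b-1)$-skeleton. Put
\[
r_b=|x_b|+ML_b,\qquad r_a=(|x_a|-C_1L_a)_+\quad(a\ne b).
\]
By Proposition~\ref{P:push}, $r_a\le|\Phi(\bx)_a|+C_1$ for every $a$. The identity $2|x_a|L_a+L_a^2=s^2$ gives
\[
r_b^2\ge|x_b|^2+Ms^2,\qquad r_a^2\ge|x_a|^2-C_1s^2\quad(a\ne b).
\]
By the choice of $M$ we get $\sum_ar_a^2\ge|x|^2+s^2$. Hence
\[
|\Phi(\bx)|\ge\sqrt{|x|^2+s^2}-C_1\sqrt p .\qedhere
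\]
\end{proof}

\section{Filling Below the Rank}\label{S:below}

We lift the given sphere to the level $s=r$ of $Z$, cone it off there, and return to $X$ by the Deformation Lemma.

\begin{proof}[Proof of Theorem~\ref{T:below}]
Define $F\colon B^{k+1}\to Z$ as follows. On a collar of the boundary it is the cylinder $(z,s)\mapsto(f(z),s)$, $-1\le s\le r$, with $s=-1$ on the boundary. On the remaining ball it is the geodesic cone over $f$ from $x_0$, placed in $X\times\{r\}$. By nonpositive curvature,
\[
\vol_{k+1}(F)\le(2r+1)\vol_k(f).
\]
On the image of $F$ we have $|x|^2+s^2\ge r^2$. Since $k+1\le l-1$, Lemma~\ref{L:deform} gives a filling $\Phi\circ F$ of $f$ that avoids $B^\circ_{r-C}$ and has volume at most $Cr\vol_k(f)$. Compose it with the retraction $\Pi$ of Lemma~\ref{L:proj}. This multiplies the volume by at most a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, part i]
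The upper bound is Theorem~\ref{T:below}. For the lower bound, take an affine $(k+1)$-plane in a maximal flat through $x_0$ that meets $S_r$ in a round sphere of radius $\epsilon r$. For small $\epsilon=\epsilon(A,k)$ this sphere has volume at most $Ar^k$. The nearest point projection to the plane is $1$-Lipschitz, and the projection of any filling covers the disc of radius $\epsilon r$.
\end{proof}

\begin{rem}
If $X$ is irreducible, one can use the scale $U_1=1+s_+$ in the proof of Lemma~\ref{L:deform}. Property iii then becomes $|\Phi(x,s)|\ge|x|+s-C$. Let $\hat f$ be any filling in $X$ of a map $f\colon S^k\to S_r$, where $k\le l-2$. Apply the lemma to $(\hat f,(r-|\hat f|)_+)$, with the collar $f\times\mathrm{id}_{[-1,0]}$ attached. This gives a filling in $S_r$ of volume at most $C(\vol_{k+1}(\hat f)+\vol_k(f))$. So in these dimensions the distance spheres of an irreducible space are uniformly undistorted.
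\end{rem}

\section{Filling At and Above the Rank}\label{S:above}

Let $l\le k\le n-2$ and $j=k-l+1$. For $t\ge0$ and $H\in\al^+$ put
\[
\pi_t(H)=H-\sum_i\min\{\alpha_i(H),t\}\,\omega_i ,
\]
where the sum is over the simple roots of all the nonflat factors. This map sends each closed face into itself. Let $\Psi_t=\hat\pi_t\colon X\to X$ be the map given by Lemma~\ref{L:equiv}.

\begin{lem}\label{L:flow}
Let $f\colon S^k\to S_r$ be Lipschitz, and put $h(z,t)=\Psi_t(f(z))$. Then $h$ is Lipschitz and $d'(h(z,t),f(z))\le\beta t$. There is $C_2\ge1$, depending only on $X$, such that
\[
\vol_k(\Psi_t\circ f)\le C_2e^{-jt}\vol_k(f)
\]
for every $t$, and $Jh(z,t)\le C_2e^{-jt}Jf(z)$ almost everywhere.
\end{lem}

\begin{proof}
The $\omega_i$ have nonnegative inner products, so the path $t\mapsto\Psi_t(x)$ has $d'$-speed at most $\beta$. A positive root has the form $\alpha=\sum n_i\alpha_i$ with integers $n_i\ge0$. Thus
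\[
\alpha(\pi_t(H))=\sum_in_i(\alpha_i(H)-t)_+\le(\alpha(H)-t)_+ ,
\]
and so $\sinh\alpha(\pi_t(H))\le e^{-t}\sinh\alpha(H)$. The maps $\pi_t$ are $C$-Lipschitz. By Lemma~\ref{L:equiv} the same is true of the $\Psi_t$, and hence $h$ is Lipschitz.

Let $z$ be a point at which $f$, $\mu\circ f$ and $\Psi_t\circ f$ are differentiable. The map $\mu\circ f$ takes values in a sphere of dimension $l-1$. So the kernel of its derivative at $z$ has codimension at most $l-1=k-j$. On this kernel Lemma~\ref{L:equiv} gives $|D(\Psi_t\circ f)w|\le2e^{-t}|Df\,w|$. By Lemma~\ref{L:jac}, $J(\Psi_t\circ f)(z)\le Ce^{-jt}Jf(z)$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:above}]
Let $T\ge0$ be the least number with $C_2e^{-jT}v\le v_0$. Then $T\le C\log(2+v)\le Cr^{1/3}$. We contract $f$ in three stages.

The first stage is the homotopy $h$ of Lemma~\ref{L:flow}, for $0\le t\le T$. Its volume is at most $Cv$.

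The second stage is given by Lemma~\ref{L:deform}, applied to the map $F(z,s)=(\Psi_T(f(z)),s)$ on $S^k\times[-1,0]$. It has volume at most $Ce^{-jT}v$ and moves points by at most $C$. It ends with a map $g$ whose image has $k$-dimensional measure zero. For large $r$ this image avoids $x_0$.

In the third stage we move $g$ radially to $S_r$. The new image still has $k$-dimensional measure zero, so it misses a point of $S_r$. We contract it in the complement of that point, which is diffeomorphic to $\R^{n-1}$. This stage factors through a Lipschitz map on $g(S^k)\times[0,1]$, a set of $(k+1)$-dimensional measure zero. By the area formula its volume is zero.

The resulting filling has volume at most $Cv$ and avoids the open ball of radius $r-CT-C$. This proves i.

For ii, compose the filling with $\Pi$. At time $t$ the first stage is within $d'$-distance $\beta t$ of $S_r$. The second stage is within $d'$-distance $\beta T+C\le\sqrt r$ of $S_r$. The third stage keeps volume zero. Put $a=(k+1)\beta-j\ge1$. By Lemma~\ref{L:proj}, the new volume is at most
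\[
Cv\int_0^Te^{at}\,dt+Cve^{aT}\le Cve^{aT}\le C\bigl(v+v^{(k+1)\beta/j}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, part ii]
The upper bounds follow from Theorem~\ref{T:above} with $v\le Ar^k$. For $\rho=1$ the exponent is $\beta k(k+1)/j$, which is at most $4k^{5/2}(k+1)$.

For the lower bound take $x\in S_r$ and a $(k+1)$-dimensional subspace $U\subset T_xS_r$. The function $|\cdot|$ is convex and has bounded Hessian outside $B_1$. Hence $r\le|\exp_xw|\le r+C|w|^2$ for $w\in U$ with $|w|\le1$. Let $f_0$ be the restriction of $\exp_x$ to the sphere of radius $\epsilon$ in $U$, followed by the nearest point projection to $B_r$. Then $\vol_k(f_0)\le C$.

Let $P\colon X\to U$ be $\exp_x^{-1}$ followed by the orthogonal projection. It is $1$-Lipschitz. For a small $\epsilon$ independent of $r$, the map $P\circ f_0$ is within $\epsilon/2$ of the inclusion. Precompose $f_0$ with a Lipschitz self-map of the sphere whose degree and Jacobian both equal $q$. The result has volume at most $Cq$. For any filling $\hat f$ of it, $P\circ\hat f$ has degree $q$ over the open ball of radius $\epsilon/2$. So $\vol_{k+1}(\hat f)\ge q/C$. Take $q=\lfloor Ar^k/C\rfloor$.
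\end{proof}

\section{The Complex Hyperbolic Example}\label{S:example}

For $l=1$, Theorem~\ref{T:example} reflects the known super-Euclidean filling function of the Heisenberg group in its middle dimension; see~\cite{Bu,Y13}. In every rank we obtain the lower bound from the holomorphic volume form.

\begin{proof}[Proof of Theorem~\ref{T:example}]
Realize each factor as a unit ball with the metric
\[
\frac{(1-|z|^2)\,|dz|^2+|\bar z\cdot dz|^2}{(1-|z|^2)^2},
\]
where the norms are Euclidean. Then $X$ is a domain in $\CC^{k+1}$. Let $t_a(x)$ be the Riemannian distance of $x_a$ from the origin, and put
\[
\epsilon=\frac2{j+2},\qquad \ell=t_1+\epsilon(t_2+\dots+t_l).
\]
In the ball of $\CC^q$ we have $1-|z|^2=\cosh^{-2}t$ at distance $t$ from the origin. There the form $dz_1\wedge\dots\wedge dz_q$ has norm $C(1-|z|^2)^{(q+1)/2}$. So the exact form $\Omega=\operatorname{Re}(dz_1\wedge\dots\wedge dz_{k+1})$ on $X$ satisfies
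\begin{equation}\label{E:Omega}
\|\Omega\|\le Ce^{-(j+2)\ell}.
\end{equation}
The set $P=X\cap\R^{k+1}$ is totally geodesic. It is isometric to $H^{j+1}\times\R^{l-1}$, where $H^{j+1}$ has curvature $-1$.

Define $T$ by $e^{jT}=c_1Ar^k$, where $c_1>0$ will be small. Put $R_1=R$ and $R_a=\epsilon R$ for $a\ge2$, where $R>0$ is determined by
\[
\sum_aR_a^2+2RT=r^2 .
\]
Then $T\asymp\log r$ and $R\asymp r$. Since $X$ is homogeneous, we may let the base point depend on $r$. We choose $x_0$ purely imaginary, with $t_a(x_0)=R_a$.

For every $x\in X$, the triangle inequality gives
\[
d(x_0,x)^2\le\sum_a(R_a+t_a)^2=r^2+2R(\ell-T)+\sum_at_a^2 .
\]
Hence, for large $r$,
\begin{equation}\label{E:inside}
\{\ell\le T-1\}\subset B_r^\circ .
\end{equation}
Now let $x\in P$. In each factor, real and imaginary directions at the origin are orthogonal, and the curvature is at most $-1$. So the distance $d_a$ between the components of $x_0$ and $x$ satisfies $\cosh d_a\ge\cosh R_a\cosh t_a$. It follows that $d_a\ge R_a+t_a-\log4$, and
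\[
d(x_0,x)^2\ge r^2+2R(\ell-T-C).
\]
Therefore $Q=P\cap B_r$ is contained in $\{\ell\le T+C\}$.

The set $Q$ is a sublevel set of a smooth, proper, strictly convex function on $P$, and has the origin in its interior. So it is a smooth convex $(k+1)$-ball. Let $f\colon S^k\to\partial Q\subset S_r$ be a diffeomorphism.

Each outer parallel hypersurface of $Q$ in $P$ projects onto $\partial Q$ by a $1$-Lipschitz map. So $\vol_k(f)$ is at most the volume of the $1$-neighborhood of $Q$ in $P$. This neighborhood lies in $\{\ell\le T+C\}$. Hence
\[
\vol_k(f)\le C\int_{\R^{l-1}}e^{j(T-\epsilon\sum_a|s_a|)}\,ds\le Ce^{jT},
\]
which is at most $Ar^k$ if $c_1$ is small.

Let $\hat f$ be a filling of $f$ in $S_r$. By Stokes' theorem, $|\int\hat f^*\Omega|$ is the Euclidean volume of $Q\subset\R^{k+1}$. By~\eqref{E:inside} this volume is at least $1/C$. By~\eqref{E:Omega} and~\eqref{E:inside} we have $\|\Omega\|\le Ce^{-(j+2)T}$ on $S_r$. So
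\[
\vol_{k+1}(\hat f)\ge e^{(j+2)T}/C=c\,r^{k+2k/j}.
\]
Finally, $d'=2d$ in this space. If a filling only avoids $B^\circ_{r-D}$, compose it with $\Pi$. By Lemma~\ref{L:proj}, this multiplies its volume by at most $Ce^{2(k+1)D}$.
\end{proof}

\appendix
\section{}\label{S:app}

Exponential growth in the remaining dimension $k=l-1$ is due to Leuzinger~\cite{L00}, and another proof is in the appendix of~\cite{H}. Polar coordinates give a short argument with an explicit rate, which we do not claim to be optimal.

\begin{thm}\label{T:critical}
Let $X$ be nonflat, and let $\kappa=1/\max_i|\omega_i|$. If $A\ge\vol(S^{l-1})$ and $0<\rho\le1$, then for large $r$
\[
C^{-1}e^{\kappa\rho r}\le\delta^{l-1}_{\rho,A}(r)\le e^{Cr}.
\]
\end{thm}

\begin{proof}
For each line factor, add to the $\omega_i$ the vector of length $1/\kappa$ in its chamber. Then $\mu(x)=\sum_{i=1}^lt_i(x)\omega_i$ with $t_i\ge0$, and $\kappa|x|\le\sum_it_i(x)$.

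Choose a smooth function $h_i\colon K\omega_i\to[0,1]$ that equals $1$ at $\omega_i$ and vanishes at the other points of the finite set $K\omega_i\cap\al$. For $x=g\exp\mu(x)$ put
\[
\Theta_i(x)=\min\{t_i(x),1\}\,h_i(g\omega_i).
\]
This is well defined, since the stabilizer of $\mu(x)$ fixes $\omega_i$ when $t_i>0$. The space $\mathfrak k_\alpha$ moves $\omega_i$ only if $\alpha(\omega_i)\ne0$, and then $\alpha(\mu(x))\ge t_i$. By~\eqref{E:polar}, for $t_i>0$ the derivative of $\Theta_i$ along the orbit $Kx$ is at most $C\min\{t_i,1\}/\sinh t_i$. For fixed $g$, the function $\Theta_i$ is $C$-Lipschitz in $\mu(x)$, and constant where $t_i\ge1$. As in Lemma~\ref{L:equiv}, the pointwise Lipschitz constant of $\Theta_i$ is therefore at most $Ce^{-t_i}$. So outside $B^\circ_{\rho r}$, the map $\Theta=(\Theta_1,\dots,\Theta_l)$ multiplies $l$-volumes by at most $Ce^{-\kappa\rho r}$.

On the flat $\exp\al$, the $\Theta_i$ are all positive only in the interior of $\exp\al^+$, and there $\Theta_i=\min\{t_i,1\}$. Thus each point of $(0,1)^l$ has exactly one preimage in the flat. These preimages form a bounded open subset of the flat, on which $\Theta$ is a diffeomorphism. Let $f$ parametrize $S_r\cap\exp\al$. For large $r$ and any filling $\hat f$, the map $\Theta\circ\hat f$ has degree $\pm1$ over $(0,1)^l$. This gives the lower bound.

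For the upper bound put $k=l-1\le n-2$, and transfer the given map $f$ radially to the unit sphere of $T_{x_0}X$. This does not increase its volume. Cone it off in that sphere from a point $w$ whose antipode is not in the image, as is the case for almost every $w$. The cone has volume at most $C\int d(f(z),-w)^{-k}Jf(z)\,dz$. As $k<n-1$, the average of this over $w$ is at most $C\vol_k(f)$. By~\eqref{E:polar}, the radial map back to $S_r$ is $e^{Cr}$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rank}]
By Theorems~\ref{T:main}, \ref{T:below} and~\ref{T:critical}, $\divv_k$ is exponential for $k=l-1$ and is equivalent to $r^{k+1}$ for every other $k$. So spaces of equal rank have equivalent invariants. If the ranks are $l<l'$, then $\divv_{l-1}$ is defined for both spaces, and is exponential for the first only.
\end{proof}

\begin{thebibliography}{Leu14}

\bibitem[BD]{BD} J.~Behrstock and C.~Dru\c tu, \emph{Higher dimensional divergence for mapping class groups}, arXiv:1305.2994.

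\bibitem[BF98]{BF} N.~Brady and B.~Farb, \emph{Filling-invariants at infinity for manifolds of nonpositive curvature}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3393--3405.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bur96]{Bu} J.~Burillo, \emph{Lower bounds of isoperimetric functions for nilpotent groups}, Geometric and computational perspectives on infinite groups, DIMACS Ser., vol.~25, Amer. Math. Soc., 1996.

\bibitem[Dru04]{D} C.~Dru\c tu, \emph{Filling in solvable groups and in lattices in semisimple groups}, Topology \textbf{43} (2004), 983--1033.

\bibitem[Ebe96]{E} P.~Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem[Hel78]{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Hin05]{H} M.~A. Hindawi, \emph{On the filling invariants at infinity of Hadamard manifolds}, Geom. Dedicata \textbf{116} (2005); arXiv:math/0401162.

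\bibitem[K\"oh26]{K} R.~K\"ohl, \emph{Filling functions of $S$-arithmetic groups over global fields: The Bux--Wortman conjecture}, arXiv:2612.48275.

\bibitem[LS05]{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem[Leu00]{L00} E.~Leuzinger, \emph{Corank and asymptotic filling-invariants for symmetric spaces}, Geom. Funct. Anal. \textbf{10} (2000), 863--873.

\bibitem[Leu14]{L14} E.~Leuzinger, \emph{Optimal higher-dimensional Dehn functions for some ${\rm CAT}(0)$ lattices}, Groups Geom. Dyn. \textbf{8} (2014), 441--466.

\bibitem[LY17]{LY17} E.~Leuzinger and R.~Young, \emph{The distortion dimension of $\mathbb Q$-rank $1$ lattices}, Geom. Dedicata \textbf{187} (2017); arXiv:1509.09224.

\bibitem[LY21]{LY21} E.~Leuzinger and R.~Young, \emph{Filling functions of arithmetic groups}, Ann. of Math. (2) \textbf{193} (2021); arXiv:1710.00732.

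\bibitem[LII26]{Lin} \emph{Linear isoperimetric inequalities in cocompact Hadamard spaces}, preprint, arXiv:2612.22848.

\bibitem[Lin15]{Link} G.~Link, \emph{Higher order Dehn functions for horospheres in products of Hadamard spaces}, arXiv:1508.02192.

\bibitem[Pet26]{P} J.~W. Peteranderl, \emph{Linear isoperimetric filling inequalities in Hadamard spaces at and above the asymptotic rank}, arXiv:2608.26059.

\bibitem[Wen06]{W} S.~Wenger, \emph{Filling invariants at infinity and the Euclidean rank of Hadamard spaces}, Int. Math. Res. Not. (2006); arXiv:math/0512561.

\bibitem[You13]{Y13} R.~Young, \emph{Filling inequalities for nilpotent groups through approximations}, Groups Geom. Dyn. \textbf{7} (2013), 977--1011.

\bibitem[You14]{Y14} R.~Young, \emph{Lipschitz connectivity and filling invariants in solvable groups and buildings}, Geom. Topol. \textbf{18} (2014), 2375--2417.

\end{thebibliography}
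\end{document}
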